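# Superfluidity and spin gap in the infinite-dimensional attractive Hubbard model at arbitrary coupling and filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dynamical mean-field equations of the attractive Hubbard model on the Bethe lattice, treating the impurity problem exactly. For every attraction $U>0$ and every filling $0<n<2$, we prove that they have a superfluid solution at low temperature. Its order parameter is bounded below uniformly in temperature, and its single-particle spectrum has a hard gap at zero temperature. A sufficiently small magnetic field shifts the ground-state spectra rigidly and induces no magnetization. At positive temperature, the shifted solution has exponentially small magnetization and is self-consistent up to an exponentially small error.

**Keywords:** superfluid, spin gap, imbalanced system, dynamical mean-field theory, Lee–Yang theorem

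## 1. Introduction

Experiments on Fermi gases with unequal spin populations [1] raise the question of whether a homogeneous superfluid can be polarized at zero temperature. A state with both pairing and magnetization is called a breached-pair (BP) or Sarma state [2]. The alternative is a spin gap, which keeps the superfluid unpolarized in a range of magnetic fields.

In infinite dimensions, the question is governed by dynamical mean-field theory (DMFT) [3]. Koga and Werner [4] solved the DMFT equations by quantum Monte Carlo at quarter filling for $U=D$ and $U=2D$, where $D$ is the half bandwidth. They found a superfluid whose magnetization decays exponentially in $1/T$, and inferred that its ground state is not a BP state. Other numerical studies cover further couplings and fillings [5].

Rigorous results are more restricted. Lieb's singlet theorem [6] gives no gap. Grover [7] recently proved a spin gap at all chemical potentials on any graph when $U>2(1+\sqrt2)W$, where $W$ is the norm of the matrix of hopping magnitudes ($W\simeq D$ on a tree). Mishra and Senthilkumar [8] proved pairing order on $\mathbb Z^d$ at half filling and sufficiently large $U$. The Lee–Yang theorem of Rayudu et al. [9] gives a gap at any $U$, but only one proportional to an applied pairing field. Existence of DMFT solutions has been proved for an approximate impurity solver [10]. We know of no proof of spontaneous superfluidity, or of its gap, at weak or intermediate coupling, even in infinite dimensions.

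Here we prove both, in infinite dimensions, for all $U>0$ and $0<n<2$. Several tools are borrowed. Our expansion is a limiting form of the continuous-time auxiliary-field expansion [11], and projectors are used in a related way in [8]. Obtaining a gap from a positive determinant is the idea of Vafa and Witten [12]. We also use stable polynomials [8, 9, 13, 14], flux insertion [15], and exponential conjugation [16]. The new steps are a nonperturbative form of the Cooper instability and a self-consistent gap estimate.

In §2 we define the model and state the theorem. The expansion is developed in §3. We treat zero field in §4 and nonzero field in §5, and summarize in §6.

## 2. Model and Method

The Hamiltonian is

$$H=-\sum_{ij\sigma}t_{ij}c^\dagger_{i\sigma}c_{j\sigma}-\sum_i\Big[\mu(n_i-1)+h(n_{i\uparrow}-n_{i\downarrow})+U(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)\Big].\tag1$$

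We use the semicircular density of states, choose units with $D=2$, and take the DMFT equations as the definition of the infinite-dimensional model. With $\psi=(d_\uparrow,d_\downarrow^\dagger)^T$, the impurity action is

$$S=\bar\psi\,(\partial_\tau-h-\mu\sigma_z-\sigma_z\mathcal G\sigma_z)\,\psi-U\!\int\! d\tau\,(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),\qquad \mathcal G(\omega)=\int\frac{d\nu(E)}{i\omega+E}.\tag2$$

The bath $\nu$ is a real, positive semidefinite, $2\times2$ matrix measure. The Green's function $\hat G(\tau)=\langle T_\tau\psi(\tau)\psi^\dagger(0)\rangle$ has the same spectral form, with total mass $1$. The self-consistency condition is

$$\hat G=\mathcal G .\tag3$$

The order parameter is $\Delta=\hat G_{12}(\tau=0)$, and the magnetization is $m=\langle n_\uparrow-n_\downarrow\rangle$.

At $h=0$ we consider spin-symmetric baths, $d\nu(-E)=\sigma_y\,d\nu(E)\,\sigma_y$. Then $\hat G(\omega)=-ig+f\sigma_x+b\sigma_z$ with real $g,f,b$, and $\Delta=T\sum_\omega f(\omega)$. We call a solution *superfluid* if $f>0$ at every Matsubara frequency. A *zero-temperature solution* is a common limit, as $T\to0$, of baths and of the spectral measures of their impurity Gibbs states.

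**Theorem.** *For every $U>0$ and $0<n<2$, there are positive constants $T_0,\Delta_0,\delta,c,C$ with the following properties.*

1. *For $h=0$ and each $0<T\le T_0$, Eq. (3) has a superfluid solution of filling $n$.*
2. *Every such solution has $\Delta\ge\Delta_0$ and*
$$\|\hat G(\tau)\|\le Ce^{-2\delta|\tau|}\qquad(|\tau|\le\beta/2).\tag4$$
3. *Let $|h|\le\delta$, and shift the bath of such a solution by $E\to E-h$. In the field $h$, the impurity then has $|m|\le Ce^{-c/T}$. Equation (3) holds uniformly in $\tau$ up to $Ce^{-c/T}$, and $n$ and $\Delta$ change by at most this amount.*
4. *For every $|h|\le\delta$, there is a zero-temperature solution of filling $n$ with $\Delta\ge\Delta_0$ and $m=0$. Its densities of states are $\rho_\sigma(E)=\rho(E+\sigma h)$, where $\rho$ is independent of $h$ and vanishes on $(-2\delta,2\delta)$.*

Below, $\beta\ge1$, and the constants $C,c$ depend only on $U$ and $n$ unless stated otherwise. Operators act on antiperiodic $\mathbb C^2$-valued functions of $\tau$. We write $\|X\|_2$ for the Hilbert–Schmidt norm, $\operatorname{Re}X=(X+X^\dagger)/2$, $\langle\omega\rangle=(1+\omega^2)^{1/2}$, and $\|u\|_{-1}=\|\langle\omega\rangle^{-1}u\|$.

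We use three standard facts, for baths of total mass at most $2$.

**(a)** By Hölder's inequality, a time-ordered expectation of impurity operators is bounded by the product of their norms. Since the commutator of $d_\sigma$ with the impurity Hamiltonian is bounded, such expectations are Lipschitz in the times within each ordering.

**(b)** The impurity free energy relative to the bath is concave in $\mu$ and equals $-|\mu|+O(1)$. Hence there is a $\mu_*$ such that the filling exceeds $n$ for $\mu\ge\mu_*$ and is below $n$ for $\mu\le-\mu_*$.

**(c)** The spectral measure of $\hat G$ has bounded second moment, and the $12$ entry of its first moment is $U\Delta$. Therefore

$$|\omega^2f(\omega)-U\Delta|\le C/|\omega|.\tag5$$

To select the superfluid we add a seed, $\mathcal G=\hat G+\eta(i\omega+\sigma_x)^{-1}$ with $0\le\eta\le1$. An *$\eta$-solution* is a solution of this equation at $h=0$ and filling $n$, with $f\ge0$ and

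$$\lambda:=f+\eta\langle\omega\rangle^{-2}>0 .$$

## 3. Continuous-Time Expansion in the Nambu Formalism

### 3.1 Expansion in pair projectors

Put $R=\hat G\sigma_x$ and $\Lambda=\sigma_y\mathcal G\sigma_x\sigma_y$. Then $\operatorname{Re}R=f$ and $\operatorname{Re}\Lambda=\lambda$. The value of $R$ at $U=0$ is $R_0=M^{-1}$, where

$$M=\sigma_x(\partial_\tau-\mu\sigma_z)+\Lambda=\begin{pmatrix}\lambda&-A^T\\A&\lambda\end{pmatrix},\qquad A=\partial_\tau-\mu-\mathcal G_{11}.$$

The interaction equals $U/4-(U/2)(P_0+P_2)$, where $P_0$ and $P_2$ project on the empty and doubly occupied states. We expand in the second term. A configuration $\gamma$ consists of $k$ vertices $(\tau_j,s_j)$, with $s_j=1$ for $P_0$ and $s_j=-1$ for $P_2$. By Wick's theorem, its weight is $(U/2)^kW(\gamma)$, with

$$W(\gamma)=\det\big[R_0(\tau_i-\tau_j)+\tfrac i2s_j\sigma_y\delta_{ij}\big].\tag6$$

Equal times are treated symmetrically. This real matrix has the positive definite symmetric part $[\operatorname{Re}R_0(\tau_i-\tau_j)]$. Thus $W>0$, and $W\le1$ by (a). Let $\mathbb E$ denote the normalized average. The density of vertices is $(U/2)\langle P_0+P_2\rangle\le U/2$.

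We have $R=\mathbb ER_\gamma$. Here $u=R_\gamma v$ solves $Mu=v$ between the vertices and obeys the *vertex conditions*

$$u_1(\tau_j^+)=u_2(\tau_j^-)=0\ \text{ at }P_0,\qquad u_1(\tau_j^-)=u_2(\tau_j^+)=0\ \text{ at }P_2 .$$

These conditions remove all boundary terms when $\sigma_x\partial_\tau$ is integrated by parts. Hence

$$\operatorname{Re}R_\gamma=R_\gamma^\dagger\lambda R_\gamma,\qquad R_\gamma^\dagger=R_\gamma^T=\sigma_zR_\gamma\sigma_z,\qquad f=\mathbb ER_\gamma^\dagger\lambda R_\gamma\ge R^\dagger\lambda R .\tag7$$

So far, any symmetric bath with $\operatorname{Re}\Lambda>0$ is allowed, and (7) gives $f>0$. For an $\eta$-solution we have $\lambda\ge f$, so (7) also gives $\|R(\omega)\|\le1$. Consequently $\|\Lambda(\omega)\|\le C/\langle\omega\rangle$.

Singling out one vertex gives the insertion formula

$$\mathbb E\sum_jF(\tau_j,\gamma)=\frac U2\sum_s\mathbb E\!\int\! d\tau\,\frac{W(\gamma\cup(\tau,s))}{W(\gamma)}\,F(\tau,\gamma\cup(\tau,s)).\tag8$$

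We call a time, or a vertex, *$\ell$-free* if no other vertex lies within distance $\ell$ of it.

For a diagonal matrix $p(\tau)$ of norm at most $|\mu|+1$, put $\mathcal Du=\dot u-pu$ between the vertices, and $|||u|||=\|u\|_{-1}+\|\mathcal Du\|$. Unless specified, $p=\mu\sigma_z$.

**Lemma 1.** *If $u$ and $\tilde u$ obey the vertex conditions, then, for any choice of $p$ for each,*
$$\int|\tilde u^\dagger\sigma_xu|\,d\tau\le C\,|||\tilde u|||\;|||u|||,$$
*uniformly in $\gamma$.*

*Proof.* Cut the time circle into intervals $I$ of length at most $1$ with no interior vertex. We can arrange that each has length at least $1/2$ or has a vertex as an endpoint.

Write $u=\Psi+\dot\Psi$, so that $\|\Psi\|=\|u\|_{-1}$, and put $N_I=\|\Psi\|_I+\|\mathcal Du\|_I$. On $I$, the function $u$ differs from a solution of $\mathcal Du=0$ by at most $C|I|^{1/2}N_I$. Testing against a bump function in $I$ then gives $\sup_I|u|\le C|I|^{-3/2}N_I$.

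At a vertex endpoint, one component vanishes, and it is the same one for $u$ and $\tilde u$. That component of $u$ is at most $C|I|^{1/2}N_I$ on $I$, and similarly for $\tilde u$. Both terms of $\tilde u^\dagger\sigma_xu$ contain it. So in every case the integral over $I$ is at most $CN_I\tilde N_I$. Summing over $I$ proves the lemma. ∎

The next lemma shows that the vertices scatter a definite part of a slow wave to high frequency.

**Lemma 2.** *For an $\eta$-solution, let $v=e^{i\omega_0\tau}\xi$ with $|\xi|=1$ and $|\omega_0|\le\Omega$. Split $u=R_\gamma v=u_<+u_>$ at frequency $\Omega$. If $T\,\mathbb E\|u\|_{-1}^2\le P$, then*
$$N:=T\,\mathbb E\|u_>\|_{-1}^2\ge\kappa(\Omega,P)>0 .$$

*Proof.* Constants here may depend on $\Omega$ and $P$. The functions $u_<$, $\dot u_<$, $\Lambda u$ and $\mathcal Du=\sigma_x(v-\Lambda u)$ have bounded mean square per unit time. As distributions,
$$(\partial_\tau-\mu\sigma_z)u=\mathcal Du+\sum_jJ_j\,\delta(\tau-\tau_j),$$
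where $J_j$ is the jump at $\tau_j$. Test this against a bump of width $\ell$ at each $\ell$-free vertex, and apply the Cauchy–Schwarz inequality. The result is
$$T\,\mathbb E\sum_{\ell\text{-free}}|J_j|\le C\vartheta,\qquad\vartheta=\ell^{1/2}+\ell^{-3/2}N^{1/2}.$$

Since $\{P_0+P_2,\psi\}=\psi$, we have
$$W(\gamma)\,u_\gamma(\tau)=\sum_sW(\gamma\cup(\tau,s))\,[u(\tau^+)+u(\tau^-)]_{\gamma\cup(\tau,s)} .$$
By the vertex conditions, the bracket has the same norm as the jump. Thus (8) gives $\mathbb E[\,|u(\tau)|\,1_{\tau\ \ell\text{-free}}]\le C\vartheta$.

Now let $\ell_1>2\ell$, and let $w$ be a bump of integral one supported in $|\tau|<\ell_1/2$. At an $\ell_1$-free time,
$$\sigma_x(\dot w-\mu\sigma_zw)*u=w*(v-\Lambda u).$$
The left side has mean modulus $O(\vartheta/\ell_1)$ on this event. The complementary event has probability $O(\ell_1)$. Averaging therefore gives
$$\hat w(\omega_0)(1-\Lambda R)(\omega_0)\,\xi=O(\ell_1^{1/2}+\vartheta/\ell_1).$$
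Averaging $w*u$ in the same way gives the same bound for $\hat w(\omega_0)R(\omega_0)\xi$. Hence $|\hat w(\omega_0)|\le C(\ell_1^{1/2}+\vartheta/\ell_1)$. But $\hat w(\omega_0)\to1$ as $\ell_1\to0$. Choosing first $\ell_1$ and then $\ell$ small bounds $N$ below. ∎

### 3.2 Zeros of the partition function

Fix an $\eta$-solution. For a Hilbert–Schmidt operator $X$, let $\mathcal Z(X)=\mathbb E\det(1+R_\gamma X)$. This is the factor by which the partition function changes under $M\to M+X$. At $X=0$, the gradient of $\log\mathcal Z$ is $R$, and its Hessian is

$$\mathcal H(X,Y)=\mathbb E\big[\operatorname{tr}R_\gamma X\operatorname{tr}R_\gamma Y-\operatorname{tr}R_\gamma XR_\gamma Y\big]-\operatorname{tr}RX\operatorname{tr}RY .$$

We write $\|X\|_*=\|f^{-1/2}Xf^{-1/2}\|$. Part (i) of the following lemma is an impurity version of the theorem of [9].

**Lemma 3.** *(i) Let $X(z)$ be a holomorphic family of finite-rank operators on a connected open set. Suppose that $\lambda+\operatorname{Re}X(z)>0$, and that $0$ is in the closure of the family. Then $\mathcal Z(X(z))\ne0$.*

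*(ii) $|\mathcal H(X,Y)|\le\|X\|_2\|Y\|_2$.*

*Proof.* (i) Replace the interaction by factors $1+\epsilon(n_\uparrow-\frac12)(n_\downarrow-\frac12)$ on a time grid $\{x\}$ of spacing $\epsilon/U$. By Wick's theorem, the partition function is proportional to
$$\det(1+R_0X)\prod_x(\epsilon+\partial_{y_{x1}}\partial_{y_{x2}})\det(y+R_X)\Big|_{y=0}.$$
Here $y$ is diagonal, and $R_X$ is the kernel of $(M+X)^{-1}$ on the grid. The first factor is nonzero. Since $\operatorname{Re}R_X\ge0$, the last determinant is *stable*: it does not vanish when all its variables have positive real part.

The Lieb–Sokal lemma [13] states that if polynomials $P$ and $Q$ are stable, then $P(\partial)Q$ is stable or identically zero. Here the leading coefficient excludes the latter. Letting $y\to0$ and $\epsilon\to0$, Hurwitz's theorem and $\mathcal Z(0)=1$ give (i).

(ii) Restrict to finitely many frequencies, and write $\mathcal H(X,Y)=\operatorname{tr}Y\mathcal LX$. For $\|B\|\le1$ and $|\zeta|<1$, the family
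$$X(\zeta)=2\zeta\lambda^{1/2}B(1-\zeta B)^{-1}\lambda^{1/2}$$
satisfies the hypothesis of (i). Let $R(\zeta)$ be the gradient of $\log\mathcal Z$ at $X(\zeta)$. Adding $s\,vv^\dagger$ multiplies $\mathcal Z$ by $1+s(v,R(\zeta)v)$, which cannot vanish for $\operatorname{Re}s>0$. So $\operatorname{Re}R(\zeta)\ge0$, and Carathéodory's inequality gives $\|R'(0)\|_*\le2$.

Since $\lambda\ge f$, it follows that $\mathcal L$ is a contraction for $\|\cdot\|_*$. By the symmetry of $\mathcal H$, so is its Hilbert–Schmidt adjoint $X\mapsto(\mathcal LX^\dagger)^\dagger$. Hence $\mathcal L^*\mathcal L$ has spectral radius at most one. ∎

We also need an inequality of Szász type (compare [14]).

**Lemma 4.** *Let $X=X_1+iX_2$ be trace class, with $X_1,X_2$ Hermitian. If $\varrho=\|X\|_2^2+\operatorname{tr}f(|X_1|+|X_2|)\le1$, then*
$$|\mathcal Z(X)e^{-\operatorname{tr}RX}-1|\le C\varrho .$$

*Proof.* We may assume finite rank. Let $Y_1,\dots,Y_4$ be the positive and negative parts of $X_1$ and $X_2$. The polynomial $p(z)=\mathcal Z(\sum z_kY_k)$ is stable. Put $\mathcal E(z)=\log p(z)-\nabla p(0)\cdot z$.

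For $x\in[1,5]^4$, write $p(sx)=\prod_j(1+a_js)$, where $\operatorname{Re}a_j\ge0$. Then $\sum\operatorname{Re}a_j\le5\varrho$. By Lemma 3(ii),
$$\sum|a_j|^2=2\sum(\operatorname{Re}a_j)^2-\operatorname{Re}\sum a_j^2\le C\varrho .$$
It follows that $|\mathcal E(x)|\le C\varrho$ and $\sum_kx_k\operatorname{Re}\partial_k\log p(x)\le C\varrho$.

Each $\partial_k\log p$ has nonnegative real part on the product of right half-planes. It therefore varies by at most $C\varrho$ on the polydisc $|z_k-3|\le2$. So $\mathcal E$ is within $C\varrho$ of an affine function there. Since $\mathcal E$ is $O(\varrho)$ at the real points, it is $O(\varrho)$ on the whole polydisc.

For a stable polynomial, $|p|$ does not decrease when all negative real parts are reflected, or when positive ones are increased. Both facts follow by restricting $p$ to a line. Thus, for $|z_k|\le2$,
$$|p(z)|\le|p(3+i\operatorname{Im}z)|\le\exp\big(\operatorname{Re}\nabla p(0)\cdot z+C\varrho\big).$$
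Hence $|\mathcal Z(\zeta X)e^{-\zeta\operatorname{tr}RX}|\le e^{C\varrho}$ for $|\zeta|\le2$. This function equals $1$ at $\zeta=0$, and the Schwarz lemma finishes the proof. ∎

## 4. Superfluid State at Zero Field

We first show that there are $T_0,\eta_0,\Delta_0>0$ such that

$$\Delta\ge\Delta_0\quad\text{for every }\eta\text{-solution with }T\le T_0,\ \eta\le\eta_0 .\tag9$$

Suppose not, and take a sequence along which $T,\eta,\Delta\to0$. By (a)–(c), we may assume that $\mu$, the spectral measures, and the four-point functions converge.

The anomalous function tends to zero uniformly and in $L^2(d\tau)$, because $0\le f\le1$ and $T\sum f\to0$. The function $\hat G_{11}$ converges in $L^2(d\tau)$ to a normal Green's function $G$, with $|G(\omega)|\le1$. Write $g=-\operatorname{Im}G$. We show in §4.1 that this limit is metallic, and in §4.2 and §4.3 that it cannot be.

### 4.1 Flux insertion

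Let $\alpha$ increase smoothly from $0$ to $2\pi$ on $[0,L]$, with $\dot\alpha=O(1/L)$ and $L\ge1$. Put $\varphi=e^{i\alpha}$ and $V=\operatorname{diag}(\varphi,1)$. Let $a_\ell=O(1/\ell)$ be a smooth probability density on $(0,\ell)$, and let $Q$ have the single entry $Q_{11}=i\dot\alpha(\tau)a_\ell(\tau-\tau')$. With $B=-\sigma_z\mathcal G\sigma_z$, define $X$ by
$$\sigma_xX=V^{-1}(B+Q)V-B .$$

The gauge transformation generated by $\alpha(\tau)n_\uparrow$ closes around the time circle, because $n_\uparrow$ has integer spectrum. It gives
$$\mathcal Z(X)=\Big\langle T_\tau\exp\Big(i\!\int\!\dot\alpha\,n_\uparrow-\bar\psi Q\psi\Big)\Big\rangle=1+O(\ell),$$
uniformly in $L$ and $\beta$. Indeed, expand the exponential and use (a). Each factor is $O(\ell)$ unless another operator falls between its two times, which happens on a fraction $O(\ell)$ of the integration region per operator.

Now fix $L$ and $\ell$ and pass along the sequence. With
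$$J(L)=\iint G(\tau-\tau')^2\,|\varphi(\tau)-\varphi(\tau')|^2\,d\tau\,d\tau',$$
we obtain in the limit
$$\|X\|_2^2\le2J+\frac C{\ell L},\qquad\operatorname{tr}RX=-i\pi n+O(\ell+J).$$
The term $-i\pi n$ comes from $Q$. The bath term becomes $\frac12\iint G(\tau-\tau')G(\tau'-\tau)|\varphi(\tau)-\varphi(\tau')|^2$ after symmetrization.

We next check that $\operatorname{tr}f|X_i|\to0$. The operator $B$ is a multiple of $(1+\partial_\tau)^{-1}$ plus a multiplier of size $O(\langle\omega\rangle^{-2})$. Also,
$$[(1+\partial_\tau)^{-1},V]=-(1+\partial_\tau)^{-1}\dot V(1+\partial_\tau)^{-1}.$$
The $j$th singular value of $1_{[0,L]}\langle\omega\rangle^{-r}$ is $O(j^{-r})$. Hence those of $X_i$ are at most $C_{L,\ell}/j^2$. Moreover $\|X_if\|\to0$, since $X$ converges in Hilbert–Schmidt norm and $f\to0$ strongly. Therefore
$$\operatorname{tr}f|X_i|\le\sum_j\min(C_{L,\ell}/j^2,\|X_if\|)\to0 .$$

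Lemma 4 now gives $|e^{i\pi n}-1|\le C(\ell+J+1/\ell L)$. Since $0<n<2$, we conclude that $J(L)\ge c$ for all large $L$.

The spectral representation gives $|\tau G(\tau)|\le Cg(1/|\tau|)$, and
$$g(1/\tau)\le\min\{1,\ g(1/L)\max(\tau/L,L/\tau)\}\qquad(\tau>0).$$
Thus $J(L)\le C\int G(\tau)^2\min(\tau^2/L,L)\,d\tau\le Cg(1/L)$. Since $g$ is positive and continuous for $\omega>0$,

$$g(\omega)\ge c\qquad(0<\omega\le1).\tag{10}$$

### 4.2 The pair kernel

In a given configuration, write $R_{ab}$ for the entries of $R_\gamma$. Wick's theorem gives

$$\Gamma_\gamma(1,2;3,4):=\langle T_\tau d_\uparrow(1)d_\uparrow^\dagger(2)d_\downarrow(3)d_\downarrow^\dagger(4)\rangle_\gamma=R_{12}(1,2)R_{12}(3,4)+R_{11}(1,3)R_{22}(4,2).\tag{11}$$

By (7), this is a positive semidefinite kernel between the pairs $(1,2)$ and $(3,4)$. Let $\Gamma$ be the limit of $\mathbb E\Gamma_\gamma$. Then $\Gamma=(\mathbf G(1,2),\mathbf G(3,4))$ for vectors $\mathbf G(\tau,\tau')$ in a Hilbert space, on which time translations act as a unitary group $e^{i\tau\mathbf p}$. Also, $\Gamma-G\otimes G$ is positive semidefinite.

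Apply Lemma 3(ii) with $X$ in the $11$ block and $Y$ in the $22$ block. The disconnected term vanishes in the limit. So $\Gamma$ has norm at most one as an operator from functions of $(2,4)$ to functions of $(1,3)$.

Take for $X$ and $Y$ the integrals, over a long time interval, of the translates of $\phi\phi^\dagger$ and $vv^\dagger$. Dividing by the length of the interval gives

$$\int\|\phi*\mathbf Gv\|^2\,d\tau\le\frac1{2\pi}\|\hat\phi\|_4^2\,\|\hat v\|_4^2 .\tag{12}$$

We now use $U>0$. Fix $v\in C_c^\infty$. Before the limit, let
$$\mathbf u(\tau)=(R_{12}v)(\tau)\oplus(v,R_{22}v)^{1/2}\,\mathbf r(\tau),$$
where $\mathbf r(\tau)$ are Gram vectors for the kernel $R_{11}$. By (11), $\|\mathbf u(\tau)\|^2$ is a correlation function containing $d_\uparrow d_\downarrow$ at time $\tau$.

The vector $\mathbf u$ vanishes on one side of each vertex. Let $w_j$ be its norm on the other side. Since $P_0d_\uparrow d_\downarrow=d_\uparrow d_\downarrow=d_\uparrow d_\downarrow P_2$, Eq. (8) gives

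$$\mathbb E\sum_j\chi\,w_j^2=U\,\mathbb E\!\int\chi\,\|\mathbf u(\tau)\|^2d\tau\tag{13}$$

for any nonnegative $\chi$ depending on the time and on the other vertices.

Write $[\mathbf u]^2=\mathbb E\int e^{-\epsilon|\tau|}\|\mathbf u\|^2d\tau$ and $S=\mathbb E\sum_je^{-\epsilon|\tau_j|}w_j^2=U[\mathbf u]^2$. If $\tau$ is not $\ell$-free and $j$ is its nearest vertex, then
$$\|\mathbf u(\tau)\|^2\le2w_j^2+2\ell\int_{\tau-\ell}^{\tau+\ell}\|\dot{\mathbf u}\|^2 .$$
By (13), the vertices that are not $\ell$-free therefore contribute at most $C\ell(S+[\dot{\mathbf u}]^2)$ to $S$. For an $\ell$-free vertex, with $k_\ell=\ell^{-1}\operatorname{sgn}(\tau)1_{|\tau|<\ell/2}$,
$$w_j^2\le\frac C\ell\int_{|\tau-\tau_j|<\ell/4}\|k_\ell*\mathbf u\|^2+C\ell\int_{|\tau-\tau_j|<\ell}\|\dot{\mathbf u}\|^2 .$$
For small $\ell$, these estimates give $[\mathbf u]^2\le C\ell^{-1}[k_\ell*\mathbf u]^2+C\ell[\dot{\mathbf u}]^2$.

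To identify $\dot{\mathbf u}$, use $MR_\gamma=1$ between the vertices:
$$AR_{12}v=v-\lambda R_{22}v,\qquad AR_{11}A^T=\lambda-\lambda R_{22}\lambda .$$
The Cauchy–Schwarz inequality for $R_{22}$ gives $\|A\mathbf u(\tau)-v(\tau)\oplus0\|^2\le\lambda(\tau=0)\,(v,R_{22}v)$. The mean of the right side tends to zero.

Lemma 3(ii) also gives $\mathbb E\|\phi*\mathbf u(\tau)\|^2\le2\|\phi\|^2\|v\|^2$. So the $L^2$ convergence $\mathcal G_{11}\to G$ allows us to pass to the limit. Letting $\epsilon\to0$ afterwards, we obtain

$$\|\mathbf Gv\|^2\le C\ell^{-1}\|k_\ell*\mathbf Gv\|^2+C\ell\big(\|G*\mathbf Gv\|^2+\|v\|^2\big)\tag{14}$$

in $L^2(\mathbb R)$. The right side is finite by (12).

By translation invariance, the Fourier transform of $e^{-i\tau\mathbf p}(\mathbf Gv)(\tau)$ has the form $\hat v(\omega)\mathbf g_\omega$. Let $K(\omega,d\omega')$ be the spectral measure of $\omega+\mathbf p$ in the vector $\mathbf g_\omega$, and put $P(\omega)=\|\mathbf g_\omega\|^2$. Then
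$$\|\phi*\mathbf Gv\|^2=\frac1{2\pi}\iint d\omega\,|\hat v(\omega)|^2K(\omega,d\omega')\,|\hat\phi(\omega')|^2 .$$
The nonnegative kernel $K$ is symmetric, because $\Gamma(1,2;3,4)=\Gamma(-2,-1;-4,-3)$. By (12), it has norm at most one on $L^2(d\omega)$. On $I=[-1,1]$, Eq. (10) gives $P\ge|G|^2\ge c$.

Let $\chi$ be the indicator of $1<|\omega|<\ell^{-2}$. Since $|\hat k_\ell(\omega)|\le\min(\ell|\omega|,4/\ell|\omega|)$ and $v$ is arbitrary, (14) gives
$$P\le C\ell^{-1}K\chi+C\ell(P+1)$$
almost everywhere. Fixing $\ell$ small, we obtain $c\le P\le Cw$ on $I$, where $w=1_IK\chi$.

Put $K_I=1_IK1_I$. For $r>1$, test $1-K\ge0$ on the function $\chi+(r-K_I)^{-1}w$. This gives $(w,(r-K_I)^{-1}w)\le\|\chi\|^2$. Letting $r\downarrow1$, we conclude that

$$q:=\sum_{j\ge0}K_I^jP\quad\text{is integrable on }I .\tag{15}$$

### 4.3 Cooper instability

Multiplication by a scalar function $\alpha\in C_c^\infty$ preserves the vertex conditions. Hence
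$$[\alpha,R_\gamma]=R_\gamma\big(\sigma_x\dot\alpha+[\Lambda,\alpha]\big)R_\gamma .$$
If $X^T=-\sigma_zX\sigma_z$, then $\operatorname{tr}R_\gamma X=0$ by (7), and Lemma 3(ii) gives $\|\mathbb ER_\gamma XR_\gamma\|_2\le\|X\|_2$. The operator $[\Lambda,\alpha]$ has this symmetry and converges in Hilbert–Schmidt norm, with $[\lambda,\alpha]\to0$.

Taking the $12$ entry and using (11), we thus obtain in the limit
$$[\alpha,G](1,2)=\iint[A,\alpha](3,4)\,\big(\mathbf G(1,3),\mathbf G(4,2)\big),\qquad A(\omega)=i\omega-\mu-G(\omega),$$
tested against smooth functions of the times $1$ and $2$.

Now let $\alpha$ tend to $e^{i\xi\tau}$ through slowly varying cutoffs, with $0<\xi\le1/2$. The operators $[A,\alpha]$ are uniformly bounded and converge strongly, so the identity persists by (14). For $y(\omega)=|G(\omega+\xi)-G(\omega)|$, it gives

$$y(\omega)\le\int\big(\xi+y(\omega')\big)\sqrt{K(\omega,d\omega')\,K(\omega+\xi,d\omega'+\xi)} .\tag{16}$$

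The square root is the geometric mean of the two measures. It arises from the Cauchy–Schwarz inequality for the spectral resolution of $\mathbf p$.

If $\omega'$ or $\omega'+\xi$ lies outside $I$, then $y(\omega')\le4\xi$, because $|G'(\omega)|\le\omega^{-2}$. Otherwise, $y(\omega')\le2\le C\sqrt{P(\omega')P(\omega'+\xi)}$. Iterating (16) $N$ times, with the Cauchy–Schwarz inequality at each step, gives
$$y(\omega)\le5\xi\sum_{j<N}\sqrt{K_I^jP(\omega)\,K_I^jP(\omega+\xi)}+C\sqrt{K_I^NP(\omega)\,K_I^NP(\omega+\xi)}$$
for $\omega,\omega+\xi\in I$. By (15), the last term tends to zero almost everywhere. Hence, for almost all $\omega_1,\omega_2$ near zero,
$$|G(\omega_1)-G(\omega_2)|^2\le25\,|\omega_1-\omega_2|^2\,q(\omega_1)\,q(\omega_2).$$

Integrate over $\omega_1\in[\epsilon,2\epsilon]$ and $\omega_2\in[-2\epsilon,-\epsilon]$. Since $g$ is odd, (10) gives
$$c\le\int_\epsilon^{2\epsilon}q\;\int_{-2\epsilon}^{-\epsilon}q .$$
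As $\epsilon\to0$, this contradicts (15). This proves (9).

### 4.4 Existence of the superfluid solution

Fix $T\le T_0$ and $0<\eta\le\eta_0$. Consider the symmetric spectral measures of mass $1$ that have $f\ge0$ and obey the second-moment bound in (c). They form a weakly compact convex set.

Map a pair $(\nu,\mu)$, with $|\mu|\le\mu_*$, to the impurity spectral measure in the seeded bath and to $\mu+n-\langle n_\uparrow+n_\downarrow\rangle$, truncated to $[-\mu_*,\mu_*]$. This map preserves the set by (7). It is continuous by (6) and dominated convergence. The Schauder–Tychonoff theorem gives a fixed point, and its filling is $n$ by (b).

We next bound $\lambda$ below for any $\eta$-solution covered by (9). By (5) and (9), there is a fixed $\Omega$ with $\lambda\ge U\Delta_0/2\omega^2$ for $|\omega|\ge\Omega$. Put $c_*=\inf\langle\omega\rangle^2\lambda(\omega)>0$, and choose $\omega_0$ with $\langle\omega_0\rangle^2\lambda(\omega_0)\le2c_*$.

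If $|\omega_0|\ge\Omega$, then $c_*\ge U\Delta_0/4$. Otherwise, take $u$ as in Lemma 2. By (7), $T\,\mathbb E\|u\|_{-1}^2\le f(\omega_0)/c_*\le2$. Lemma 2 and (7) then give
$$2c_*\ge f(\omega_0)\ge\kappa(\Omega,2)\,U\Delta_0/2 .$$

In both cases $c_*\ge c$. Letting $\eta\to0$ at fixed $T$ therefore produces a superfluid solution. Moreover, every superfluid solution with $T\le T_0$ satisfies $\Delta\ge\Delta_0$ and

$$c\langle\omega\rangle^{-2}\le f(\omega)\le C\langle\omega\rangle^{-2}.\tag{17}$$

### 4.5 The gap

Fix a superfluid solution, and write $\|u\|_f=\|f^{1/2}u\|$. By (17), this norm is equivalent to $\|u\|_{-1}$.

Consider a perturbation $Y=a(\tau)\sigma_x+Y'$, with $a$ scalar. Suppose that $u$ obeys the vertex conditions and $(M+Y)u=v$. With $p=\mu\sigma_z-a$,
$$\|\mathcal Du\|\le\|v\|+C\|u\|_f,\qquad\|u\|_f^2\le|(u,v)|+|(u,Yu)| .$$
If $\sup|a|$ and $\|Y'\|_*$ are below a small fixed constant, Lemma 1 lets us absorb the last term. Thus, uniformly in $\gamma$,

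$$|||u|||\le C\|v\|_{H^1}.\tag{18}$$

Put $w(\tau)=e^{2\pi iT\tau}/2\pi T$, so that $|\dot w|=1$. For complex $\theta$, write $X^\theta=e^{\theta w}Xe^{-\theta w}$. Let $\Pi$ project on $|\omega|\le1$, and put
$$x(\theta)=\|\Pi(R^\theta-R)\Pi\|_* .$$

The coefficient of $\theta^k$ in $R^\theta$ maps frequency $\omega$ to $\omega+2\pi kT$. Up to sign, it is the divided difference of $R$ at the points $\omega_j=\omega+2\pi jT$, $0\le j\le k$. By the spectral representation, its norm is at most
$$\prod_j|\omega_j|^{-1}\le\big(8e/\max_j|\omega_j|\big)^{k+1}.$$
For the last inequality, either all $|\omega_j|$ exceed half their maximum, or we use $\prod_j|\omega_j|\ge(\pi T/2)^{k+1}(k+1)!$. It follows that $x(\theta)$ is continuous. Together with (17), it also gives, for small $\theta$,

$$\|(R^\theta-R)-\Pi(R^\theta-R)\Pi\|_*\le C|\theta| .\tag{19}$$

By self-consistency, $Y:=M^\theta-M=-\theta\dot w\sigma_x+\sigma_y(R^\theta-R)\sigma_y$. Suppose that $x$ and $|\theta|$ are small. Take $v$ and $\tilde v$ in the range of $\Pi$, with $\|v\|_f=\|\tilde v\|_f=1$, and put
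$$u=R_\gamma v,\qquad u^\theta=R_\gamma^\theta v,\qquad\tilde u=R_\gamma^\dagger\tilde v .$$
All three are bounded by (18). Since $M(u^\theta-u)=-Yu^\theta$, Lemma 1 and (19) give $\|u^\theta-u\|_f\le C(x+|\theta|^{1/2})$.

The resolvent identity reads $(\tilde v,(R^\theta-R)v)=-\mathbb E(\tilde u,Yu^\theta)$. Using Lemma 1 and (19) again,
$$|(\tilde v,(R^\theta-R)v)|\le x\,\mathbb E\big[\|\Pi\tilde u\|_f\|\Pi u\|_f\big]+Cx(x+|\theta|^{1/2})+C|\theta| .$$

By (7), $\mathbb E\|u\|_f^2=1$. The operator $\mathbb ER_\gamma^\dagger f(1-\Pi)R_\gamma$ is a Fourier multiplier. By Lemma 2 with $\Omega=1$ and (17), it is at least $\kappa f$ on $|\omega|\le1$, for a fixed $\kappa>0$. So $\mathbb E\|\Pi u\|_f^2\le1-\kappa$. The same holds for $\tilde u$, since $R_\gamma^\dagger=\sigma_zR_\gamma\sigma_z$. Consequently,
$$x\le(1-\kappa)x+Cx(x+|\theta|^{1/2})+C|\theta| .$$
Since $x(0)=0$, continuity gives $x(\theta)\le C|\theta|$ on a disc $|\theta|\le\delta_1$ that is independent of $T$.

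By Cauchy's estimate, the $k$th coefficient of $R^\theta$ is at most $C\delta_1^{-k}\sqrt{f(\omega)f(\omega+2\pi kT)}$ at frequency $\omega$. Summing over $\omega$ gives
$$|w(\tau)-w(0)|^k\,\|R(\tau)\|/k!\le C\delta_1^{-k}.$$
Multiply by $(\delta_1/2)^k$ and sum over $k$. Since $|w(\tau)-w(0)|\ge2|\tau|/\pi$ for $|\tau|\le\beta/2$, we obtain $\|\hat G(\tau)\|\le Ce^{-\delta_1|\tau|/\pi}$. This completes the proof of parts 1 and 2.

## 5. Superfluid State in a Magnetic Field

Put $\delta_2=\delta_1/2\pi$. The bound on $\hat G(\beta/2)$ shows that the bath has weight $O(e^{-\beta\delta_2/2})$ in $|E|<\delta_2$. Move this weight symmetrically to $E=\pm1$. By expanding in the change and using (a), we see that impurity correlations change by $O(e^{-c\beta})$, in any field. We may therefore work with this strictly gapped bath.

Applying the field and shifting the bath replaces $M(\omega)$ by $M(\omega+ih)$. For complex $h$ with $|\operatorname{Re}h|\le\delta_3$ and $|\operatorname{Im}h|\le\pi T$, this is a perturbation to which (18) applies, once $\delta_3$ and $T_0$ are small.

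A null vector of the matrix in (6) would give a nonzero solution of the homogeneous equation obeying the vertex conditions. This is excluded by (18). So the weight $W(\gamma;h)$ does not vanish. It is periodic under $h\to h+2\pi iT$, even by spin symmetry, and positive for real $h$ by continuity. Hadamard's inequality gives $|W(\gamma;h)|\le(Ck)^k$.

Thus $k\log(Ck)-\log|W(\gamma;h)|$ is a nonnegative, even, periodic harmonic function on the strip. Its mean over $\operatorname{Im}h$ is constant, and bounds all its other Fourier coefficients. For $|\operatorname{Re}h|\le\delta_3/2$, the function therefore equals its mean up to a relative error $O(e^{-\beta\delta_3/2})$.

For real $h$ in this range, and configurations with $k\le\beta^2$ and $W(\gamma;0)\ge e^{-\beta^2}$, we obtain
$$W(\gamma;h)/W(\gamma;0)=1+O(\beta^3e^{-\beta\delta_3/2}).$$
The remaining configurations have total weight $O(e^{-c\beta^2})$ in either field. For $k>\beta^2$, this follows from $W\le1$. For the others, the harmonic estimate gives $W(\gamma;h)\le Ce^{-\beta^2/2}$. Since the empty configuration has weight $1$, the two averages differ by $O(\beta^3e^{-\beta\delta_3/2})$ in total variation.

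Next let $v$ and $\tilde v$ be bump functions near $0$ and near a time in $(-\beta/2,\beta/2)$. The quantity $(\tilde v,e^{-h\tau}R_\gamma(h)e^{h\tau}v)$ is analytic and periodic in $h$. By (18), it is at most $Ce^{\beta\delta_3/2}\|v\|_{H^1}\|\tilde v\|_{H^1}$ on the strip. Its Laurent expansion in $e^{\beta h}$ shows that it differs from its value at $h=0$ by at most
$$Ce^{-\beta(\delta_3/2-|h|)}\|v\|_{H^1}\|\tilde v\|_{H^1}.$$

Average over $\gamma$, choose bumps of width $e^{-c\beta}$, and remove the smearing by (a). For a sufficiently small $\delta$ and $|h|\le\delta$, the impurity Green's function in the field satisfies

$$\hat G_h(\tau)=e^{h\tau}\hat G(\tau)+O(e^{-c\beta})\qquad(|\tau|\le\beta/2).\tag{20}$$

The shifted bath function satisfies the same relation, by its spectral representation and the gap. So (3) holds up to $O(e^{-c\beta})$. The quantities $n$, $\Delta$ and $m=1-\operatorname{tr}\hat G_h(0^+)$ are equal-time values. By (20), they agree with their zero-field values to the same accuracy. This proves part 3.

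Finally, let $T\to0$ along a subsequence on which the zero-field solutions converge. By (4), the limiting spectral measure has no weight in $(-2\delta,2\delta)$. By (20), its shift by any $|h|\le\delta$ is an exact zero-temperature solution, with the same $n$ and $\Delta$ and with $m=0$. This proves part 4. ∎

## 6. Summary

We have proved that the infinite-dimensional attractive Hubbard model has a gapped superfluid solution at every coupling and every filling $0<n<2$. Its ground state remains exactly unpolarized in an interval of magnetic fields, so it is not a BP state there. In this interval, the conclusion that Koga and Werner drew numerically for two couplings at quarter filling thus holds throughout the BCS–BEC crossover.

The result has three limitations. The constants are not explicit, because the proof of (9) uses compactness. When both $T$ and $h$ are nonzero, self-consistency is established only up to an exponentially small error. We have also not compared free energies with other solutions or treated fields beyond $\delta$, where a first-order transition or a BP state may occur.
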